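# A monotonicity inequality for planar Allen–Cahn systems and a short proof of the structure theorem for ferronematic walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canevari, Dipasquale and Stroffolini showed that the magnetic energy of critical points of a planar ferronematic model concentrates on a rectifiable varifold made of segments, whose first variation is carried by the nematic vortices. We give a short proof. Earlier proofs are built to avoid a monotonicity formula for the energy, since none was available for systems. We show that monotonicity holds up to a multiplicative constant, at fixed ε, by testing the stress tensor with the gradient of a suitable convex function. The segments then appear as the edges of a convex Airy potential.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected $C^2$ domain and let $\beta>0$. For a field $Q$ of symmetric trace-free $2\times2$ matrices and a vector field $M$, set
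$$\mathcal F_\varepsilon(Q,M)=\int_\Omega \tfrac12|\nabla Q|^2+\tfrac\varepsilon2|\nabla M|^2+\varepsilon^{-2}f_\varepsilon(Q,M),$$
$$f_\varepsilon=\tfrac14(1-|Q|^2)^2+\tfrac\varepsilon4(1-|M|^2)^2-\varepsilon\beta\,QM\cdot M+\kappa_\varepsilon ,$$
where $\kappa_\varepsilon$ is chosen so that $\inf f_\varepsilon=0$. Put $V(Q,M)=\varepsilon^{-1}\big(f_\varepsilon(Q,M)-\min f_\varepsilon(Q,\cdot)\big)$, which does not depend on $\varepsilon$.

Let $(Q_\varepsilon,M_\varepsilon)$, $\varepsilon\to0$, be critical points with the Dirichlet or mixed boundary conditions of [CDS2], and assume $\varepsilon^{-2}\int f_\varepsilon\le C$. Define
$$\nu_\varepsilon=\tfrac\varepsilon2|\nabla M_\varepsilon|^2+\varepsilon^{-2}f_\varepsilon(Q_\varepsilon,M_\varepsilon),\qquad \zeta_\varepsilon=\varepsilon^{-1}V(Q_\varepsilon,M_\varepsilon).$$

As in [CDS2], the starting point is the compactness theory of the earlier paper [CDS1, Theorem A, Lemma 1.6, Theorem 2.11]. Along a subsequence, it gives a finite set of vortices $A=\{a_1,\dots,a_n\}$, denoted there by $\operatorname{spt}\mu_\star\cap\Omega$, such that:

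* **(H1)** $|Q_\varepsilon|+|M_\varepsilon|\le C$ and $\int_\Omega\nu_\varepsilon\le C$.
* **(H2)** $M_\varepsilon\to M_\star$ in $L^1(\Omega)$, and $Q_\varepsilon\to Q_\star$ in $W^{1,1}(\Omega)$ and in $W^{1,4}_{\rm loc}(\Omega\setminus A)$. The limit $Q_\star$ is a smooth harmonic map from $\Omega\setminus A$ to the circle $\{|Q|=1\}$.

We use nothing else from [CDS1]. Let $\nu_\star$ and $\zeta_\star$ be the weak-\* limits of $\nu_\varepsilon$ and $\zeta_\varepsilon$ in $\Omega$, and let $S=\operatorname{spt}\nu_\star\setminus A$. As in [CDS2], the renormalised energy $\mathbb W_\star$ enters only through the classical formula [BBH]
$$\nabla_{a_j}\mathbb W_\star=\int_{\partial B_r(a_j)}\Big(\partial_{\mathbf n}Q_\star\cdot\nabla Q_\star-\tfrac12|\nabla Q_\star|^2\,\mathbf n\Big),\tag{1.1}$$
where $r$ is small and $\mathbf n$ is the outer normal.

**Theorem** ([CDS2, Theorems B and C]).

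**(a)** *$\mathcal H^1(S)<\infty$, and $S$ is the disjoint union of a relatively closed $\mathcal H^1$-null set and countably many open segments, each relatively open in $\operatorname{spt}\nu_\star$. In particular, $\operatorname{spt}\nu_\star$ is rectifiable, and it is a single segment near $\mathcal H^1$-almost each of its points.*

**(b)** *$\zeta_\star=v\,\mathcal H^1\llcorner S$ as measures in $\Omega$. The density $v$ is constant on each segment, bounded below by a positive constant, and bounded above on compact subsets of $\Omega\setminus A$. Thus $\zeta_\star$ is the weight of the rectifiable varifold $\mathbb V_\star=\mathbf v(S,v)$.*

**(c)** *For every $X\in C^1_c(\Omega;\mathbb R^2)$,*
$$\delta\mathbb V_\star(X)=-\tfrac12\sum_j\nabla_{a_j}\mathbb W_\star\cdot X(a_j).$$
*In particular, $\mathbb V_\star$ is stationary in $\Omega\setminus A$.*

**(d)** *$M_\varepsilon\to M_\star$ locally uniformly in $\Omega\setminus(A\cup\operatorname{spt}\nu_\star)$.*

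This is slightly stronger than [CDS2], where the length bound and the lower bound on $v$ are only local.

### 1.2 Previous proofs

For the scalar Allen–Cahn equation, the theory of critical points rests on a monotonicity formula for the energy [HT]. No such formula was known for general systems.

Bethuel [B] treated planar systems without one. He proves a clearing-out theorem by level-set estimates, a decay inequality with exponent $3/2$, and an iteration. He then studies the limit through connectedness, tangent cones and the Hopf differential. The proof in [CDS2] adapts this scheme to wells that move with $Q_\varepsilon$. It refers to [B] for many steps and also uses the Allard–Almgren structure theorem [AA].

The simplest treatment of fixed wells that I know is due to Dai, Fu, Wang and Wang [DFWW]. They keep Bethuel's clearing-out argument, and replace his analysis of the limit by the De Philippis–Rindler theorem [DR] and Allard's rectifiability theorem. For the ferronematic model with $\sqrt2\beta>1$, Dipasquale and Tonegawa [DT] build on [CDS2] to prove integrality.

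### 1.3 What is new

The main new ingredient is Proposition 4, an inequality of the form
$$\frac{E(B_s)}s\le C\,\frac{E(B_r)}r+\text{coupling terms},\qquad \varepsilon\le s\le r,$$
for the Allen–Cahn energy $E$. It gives clearing-out, both density bounds and (d) at once. The lemma behind it also shows that the limit stress is positive semidefinite. Its Airy potential is therefore convex, and (a) follows by elementary convex geometry.

None of the results of [B], [CDS2], [DFWW], [DR] or [AA] is used, and neither is any rectifiability theorem.

Section 7 proves that $\zeta_\star(A)=0$, which is part of (b). In [CDS2, §3.5] this is derived using the identity $\int_{\partial B_r}|\partial_{\mathbf n}Q_\star|^2=\int_{\partial B_r}|\partial_\tau Q_\star|^2$. That identity fails around a vortex of nonzero degree, so we give an independent argument.

Several ideas have older sources. Bethuel [B] identified the potential as the right weight and showed that it controls the energy. Lemma 3 is a quantitative relative of the rank-one theorems [Al, DR] and of the concentration results in [GR]. Transport maps were used as test fields for divergence-free tensors by Serre [Se]. The lifting of a plane stress to a function goes back to Airy and Maxwell, and the Hodge decomposition in Section 7 follows [BBH].

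### 1.4 Classical tools

Besides interior estimates for the Laplacian, we use three textbook facts.

* **(T1)** (Brenier, McCann; [Vi, Theorems 2.12 and 4.8].) Let $O\subset\mathbb R^2$ be bounded and open, with $|O|=\pi L^2$. There is a convex $L$-Lipschitz function $u$ on $\mathbb R^2$ whose pointwise Hessian satisfies $\det\nabla^2u=1$ a.e. in $O$.
* **(T2)** (Meyers [Me].) There is $\delta_0\in(0,\frac12)$ such that, if $|\rho-1|\le\delta_0$ and $\operatorname{div}(\rho^2\nabla\theta+J)=0$ in $B_{2t}$, then
$$\|\nabla\theta\|_{L^4(B_t)}\le C\big(t^{-1/2}\|\nabla\theta\|_{L^2(B_{2t})}+\|J\|_{L^4(B_{2t})}\big).$$
* **(T3)** ([Ma, Theorems 6.9 and 7.7].) If a finite measure $\zeta$ satisfies $\liminf_{r\to0}\zeta(B_r(x))/r\ge c>0$ on a Borel set $S$, then $\mathcal H^1\llcorner S\le Cc^{-1}\zeta$. A set of finite length meets almost every line of a given direction in finitely many points.

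**Conventions.** Constants $c,C>0$ depend only on $\beta$, $\Omega$ and the bounds in (H1). We work in compact subsets of $\Omega$, take $\varepsilon$ small, and usually drop the index $\varepsilon$. If $B$ is a disc, $kB$ is the concentric disc with $k$ times the radius.

## 2. Preliminaries

Identify $\mathbb R^2$ with $\mathbb C$; a dot denotes the real scalar product. Put
$$q=\sqrt2(Q_{11}+iQ_{12})=\rho\,\mathrm e^{i\theta},\qquad m=M_1+iM_2,\qquad b=\sqrt2\beta .$$
Then $\rho=|Q|$, and completing the square gives
$$V=\tfrac14(|m|^2-1-b\rho)^2+b\rho\,\big(\operatorname{Im}(\mathrm e^{-i\theta/2}m)\big)^2 .$$
For $\rho>0$, the function $V(q,\cdot)$ has exactly two zeros, $\pm\sqrt{1+b\rho}\,\mathrm e^{i\theta/2}$, and both are nondegenerate.

The Euler–Lagrange equations are
$$\varepsilon^2\Delta q=(\rho^2-1)q-\tfrac{\varepsilon b}2m^2,\qquad \varepsilon^2\Delta m=Y:=\nabla_mV=(|m|^2-1)m-bq\bar m .$$
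By (H1) and interior estimates,
$$|\nabla^kq|+|\nabla^km|\le C\varepsilon^{-k}\qquad(k=0,1,2).\tag{2.1}$$
From the formula for $V$ we have $|Y|\le C\sqrt V$. Where $\rho\ge\frac12$, we also have $|V_\rho|+|V_\theta|\le C\sqrt V$.

The full potential splits as $\varepsilon^{-2}f_\varepsilon=\zeta+G(\rho)$, where $\min_{\rho\ge0}G=0$ and
$$\varepsilon^2G'(\rho)=\rho^3-\rho-\tfrac{\varepsilon b}2(1+b\rho)=(\rho-\rho_\varepsilon)\Big(\rho^2+\rho\rho_\varepsilon+\frac{\varepsilon b}{2\rho_\varepsilon}\Big).$$
Here the number $\rho_\varepsilon=1+O(\varepsilon)$ is the positive root of the cubic. Hence, for bounded $\rho$, the function $G$ is comparable to $\varepsilon^{-2}(\rho-\rho_\varepsilon)^2$. So is $(\rho-\rho_\varepsilon)G'$ when $\rho\ge\frac12$.

Define the Allen–Cahn energy, its stress tensor, and a coupling error:
$$e=\tfrac\varepsilon2|\nabla m|^2+\zeta,\qquad E(U)=\int_Ue,\qquad T_{kl}=e\,\delta_{kl}-\varepsilon\,\partial_km\cdot\partial_lm,$$
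$$g=\varepsilon|\nabla m||\nabla q|+\varepsilon^{-1}\mathbf 1_{\{\rho<1/2\}} .$$
Then $\nu_\varepsilon=e+G$, so $E(\Omega)+\int_\Omega G\le C$. Moreover,
$$\operatorname{tr}T=2\zeta\ge0,\qquad |T|\le Ce\le C/\varepsilon .$$

Write $V(x)$ for $V(q(x),m(x))$. By (2.1), $V\ge V(x)/2$ on the disc of radius $c\varepsilon V(x)$ about $x$. Therefore
$$V(x)^3\le C\,E(B_\varepsilon(x))/\varepsilon .\tag{2.2}$$

**Lemma 1.** *There is $v_0>0$ such that, with $\mathcal B=\{x:V(x)>v_0\}$, every compactly supported Lipschitz function $\phi\ge0$ satisfies*
$$\int\phi\,e\le C\int_{\mathcal B}\phi\,\zeta+C\int\big(\varepsilon|\nabla\phi|\,e+\phi\,g\big).$$

*Proof.* The equation for $m$ gives
$$\operatorname{div}(\varepsilon Y\cdot\nabla m)\ge\varepsilon^{-1}|Y|^2+\varepsilon\sum_k\nabla_m^2V(\partial_km,\partial_km)-Cg .$$
Take $v_0$ small. Where $\rho\ge\frac12$ and $V\le v_0$, the right side is at least $ce-Cg$, by nondegeneracy. At all other points it is at least $-C/\varepsilon$, and there $e\le C/\varepsilon\le C(\zeta\mathbf 1_{\mathcal B}+g)$. Thus everywhere
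$$ce\le\operatorname{div}(\varepsilon Y\cdot\nabla m)+C(\zeta\mathbf 1_{\mathcal B}+g).$$
Multiply by $\phi$, integrate by parts, and use $|Y||\nabla m|\le Ce$. ∎

## 3. The stress is almost positive

The next lemma supplies our test fields.

**Lemma 2.** *Let $O\subset\mathbb R^2$ be bounded and open. There is a convex function $\psi\in C^{1,1}(\mathbb R^2)$ with*
$$|\nabla\psi|\le|O|^{1/2},\qquad \Delta\psi\le1\ \text{ in }\mathbb R^2,\qquad\Delta\psi=1\ \text{ in }O .$$

*Proof.* Take $u$ and $L\le|O|^{1/2}$ from (T1). The singular part of the measure $\Delta u$ is nonnegative. So the arithmetic–geometric mean inequality gives $\Delta u\ge2$ in $O$, in the sense of distributions.

Let $\mathcal A$ be the family of continuous functions $w\ge u$ on $\mathbb R^2$ with $\Delta w\le1$. It contains radial mollifications of $u$ at large scales, so it is not empty. Put $\psi=\inf_{w\in\mathcal A}w$.

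If $w_1,w_2\in\mathcal A$ and $h\in\mathbb R^2$, then $\mathcal A$ also contains
$$w_1(\cdot+h)+L|h|\qquad\text{and}\qquad\tfrac12\big(w_1(\cdot+h)+w_2(\cdot-h)\big),$$
because $u$ is $L$-Lipschitz and convex. Hence $\psi$ is $L$-Lipschitz and convex. The function $\psi-|x|^2/4$ is a continuous infimum of superharmonic functions, so $\Delta\psi\le1$. Together with convexity this gives $0\le\nabla^2\psi\le I$.

In a disc $B\Subset O$, replace $\psi$ by the solution $w\le\psi$ of $\Delta w=1$ with $w=\psi$ on $\partial B$. This is the harmonic replacement of $\psi-|x|^2/4$, so the new function still has Laplacian at most $1$. Since $\Delta u\geq 1$ in $B$, the maximum principle gives $w\ge u$. The new function therefore lies in $\mathcal A$, and so $\psi=w$ in $B$. ∎

Call a function $F\ge0$ a *force bound* in an open set $U$ if
$$\Big|\int T:\nabla X\Big|\le\int\big(F|X|+Cg|\nabla X|\big)\tag{3.1}$$
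for all Lipschitz fields $X$ with compact support in $U$. Force bounds are constructed in Section 5.

**Lemma 3.** *Let $F$ be a force bound in $B_{3t}$, and suppose that*
$$\varepsilon\big(t+E(B_{3t})\big)\le\delta^4t^2,\qquad 0<\delta\le1 .$$
*Let $P$ be a field of positive semidefinite symmetric matrices, supported in $B_t$, with $|P|+t|\nabla P|\le1$. Then*
$$\int T:P\ \ge\ -C\delta\Big(E(B_{3t})+t\int_{B_t}F\Big)-C\int_{B_{3t}}g .$$

*Proof.* Write $E=E(B_{3t})$ and $\lambda=\varepsilon/\delta\in[\varepsilon,t]$. Let
$$O=\{x\in B_t:\operatorname{dist}(x,\mathcal B)<\lambda\}.$$

*The set $O$ is small.* By (2.2), a maximal $2\varepsilon$-separated subset of $\mathcal B\cap B_{2t}$ has at most $CE/\varepsilon$ points. The discs of radius $3\lambda$ about these points cover $O$. Hence
$$|O|\le C\lambda^2E/\varepsilon\le C\delta^2t^2 .$$

*It carries almost all the energy.* Let $\chi$ be a standard cutoff between $B_t$ and $B_{2t}$. Lemma 1 with $\phi=\chi\min\{1,\operatorname{dist}(\cdot,\mathcal B)/\lambda\}$ gives
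$$\int_{B_t\setminus O}e\le C\delta E+C\int_{B_{3t}}g .\tag{3.2}$$

*The test field.* Take $\psi$ from Lemma 2, and put
$$H=\nabla^2\psi,\qquad N=P-\operatorname{cof}P,\qquad X=N\nabla\psi .$$
Then $|X|\le C\delta t$, $|\nabla X-NH|\le C\delta$ and $|\nabla X|\le C$. At a given point, choose an orthonormal basis in which $P=\operatorname{diag}(p_1,p_2)$. Since $T$ and $H$ are symmetric,
$$T:NH=(p_1-p_2)(T_{11}H_{11}-T_{22}H_{22})=\Delta\psi\;T:P-(\operatorname{tr}T)(p_2H_{11}+p_1H_{22}).$$
As $\operatorname{tr}T\ge0$ and $H\ge0$, it follows that $T:NH\le\Delta\psi\;T:P$. Since $\Delta\psi=1$ in $O$ and $0\le\Delta\psi\le1$ everywhere, we obtain
$$\int T:P\ \ge\ \int\Delta\psi\;T:P-C\int_{B_t\setminus O}e\ \ge\ \int T:\nabla X-C\delta E-C\int_{B_t\setminus O}e .$$
Now apply (3.1) and (3.2). ∎

## 4. The monotonicity inequality

**Proposition 4.** *Let $F$ be a force bound in $B_r(x)$. For $\varepsilon\le s\le r$,*
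$$\frac{E(B_s(x))}s\le C\,\Theta,\qquad\text{where}\quad\Theta=\frac{E(B_r(x))}r+\int_{B_r(x)}\Big(F(y)+\frac{g(y)}{|y-x|+\varepsilon}\Big)dy .$$

*Proof.* Take $x=0$ and write $E(t)=E(B_t)$.

*Choice of scales.* Let $s_0$ maximise $E(t)/t$ on $[\varepsilon,r]$. We must show $E(s_0)/s_0\le C\Theta$. Since $E(s_0)\le Cs_0^2/\varepsilon$,
$$\varepsilon\big(t+E(3t)\big)\le C_1s_0t\qquad\text{for }s_0\le t\le r/3 .\tag{4.1}$$
Let $\Lambda\ge\max\{C_1,1\}$ be a large constant, fixed below. If $\Lambda s_0>r$, then $E(s_0)/s_0\le\Lambda\Theta$ and we are done.

Otherwise let $D$ be the maximum of $E(t)/t$ on $[\Lambda s_0,r]$, attained at $t=s$. Since $E(s_0)\le E(\Lambda s_0)\le\Lambda s_0D$, it suffices to show $D\le C\Theta$. This is clear if $s>r/12$, so assume $s\le r/12$.

Put $t_k=2^ks$, and let $p\ge2$ be the largest integer with $t_p\le r/3$. Fix $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. Let $\chi_k=\chi(\cdot/t_k)$ for $k\ge0$, and let $\chi_{-1}=0$.

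*A radial test field.* Let $w=(|y|^2+s^2)^{1/2}$. Then
$$\nabla\frac yw=\frac{s^2}{w^3}I+P,\qquad P=\frac{y^\perp\otimes y^\perp}{w^3}\ge0 .$$
The field $X=\chi_p\,y/w$ satisfies $|X|\le1$ and $|\nabla X|\le C/(|y|+\varepsilon)$. Insert it in (3.1). The term containing $\nabla\chi_p$ is at most $CE(r)/r$, so
$$2\int\chi_p\frac{s^2}{w^3}\,\zeta+\sum_{k=0}^p\int T:P_k\le C\Theta,\qquad P_k=(\chi_k-\chi_{k-1})P .\tag{4.2}$$

Each $P_k$ is positive semidefinite, is supported in $B_{t_k}$, and satisfies $|P_k|+t_k|\nabla P_k|\le C/t_k$. By (4.1), Lemma 3 applies with
$$\delta=(C_1s_0/t_k)^{1/4}\le C\Lambda^{-1/4}2^{-k/4}.$$
It gives
$$\int T:P_k\ge-C\Lambda^{-1/4}2^{-k/4}(D+\Theta)-\frac C{t_k}\int_{B_{3t_k}}g .$$
Sum over $k$, using $\sum_kt_k^{-1}\mathbf 1_{B_{3t_k}}(y)\le C/(|y|+\varepsilon)$. Then (4.2) yields
$$\frac1s\int_{B_{2s}}\zeta\le C\Theta+C\Lambda^{-1/4}D .$$

*Conclusion.* Apply Lemma 1 with $\phi=\chi_1$. Since $\varepsilon/s\le1/\Lambda$,
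$$D=\frac{E(s)}s\le\frac Cs\int_{B_{2s}}(\zeta+g)+\frac{C\varepsilon}{s}\,\frac{E(2s)}s\le C\Theta+C\Lambda^{-1/4}D .$$
The constants do not depend on $\Lambda$. Choose $\Lambda$ large enough to absorb the last term. ∎

**Remark.** Let $W\ge0$ be a smooth potential on $\mathbb R^k$ with finitely many zeros, all nondegenerate. Let $u$ solve $\varepsilon^2\Delta u=\nabla W(u)$ in $B_r\subset\mathbb R^2$, with $|u|+\varepsilon|\nabla u|\le L$. The proofs above apply with $F=g=0$, and give
$$\frac{E(B_s)}{s}\le C(W,L)\,\frac{E(B_r)}{r}\qquad(\varepsilon\le s\le r).$$
To my knowledge, this is new even for fixed wells.

## 5. The coupling terms

Let $J=\frac\varepsilon2\,im\cdot\nabla m$. Then $|J|\le C\varepsilon|\nabla m|\le C\min\{1,\sqrt{\varepsilon e}\}$. The Euler–Lagrange equations give the conservation law
$$\operatorname{div}(iq\cdot\nabla q+J)=0\qquad\text{in }\Omega .\tag{5.1}$$
Where $\rho>0$, they also give
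$$\operatorname{div}(\rho^2\nabla\theta)=\varepsilon^{-1}V_\theta=-\operatorname{div}J,\qquad\Delta\rho=\rho|\nabla\theta|^2+G'(\rho)+\varepsilon^{-1}V_\rho,\tag{5.2}$$
and $\operatorname{div}T=\varepsilon^{-1}(V_\rho\nabla\rho+V_\theta\nabla\theta)$, with the divergence taken by rows.

Let $\alpha$ be any Lipschitz vector field with $|\alpha|\le2|\nabla q|$. Then $|\alpha\otimes J|\le Cg$, so
$$F=|\operatorname{div}(T+\alpha\otimes J)|\tag{5.3}$$
is a force bound. On an open set where $\rho\ge\frac12$ and $\alpha=\nabla\theta$, the $V_\theta$ term cancels and
$$F=\big|\varepsilon^{-1}V_\rho\nabla\rho+(J\cdot\nabla)\nabla\theta\big|\le C\sqrt{\varepsilon e}\,\big(\varepsilon^{-1}|\nabla\rho|+|\nabla^2\theta|\big).\tag{5.4}$$

**Lemma 5.** *Let $B$ be a disc of radius $t$. Suppose that $|\rho-1|\le\delta_0$ in $8B$ and that $\int_{8B}|\nabla\theta|^2\le L$. Put $\Gamma=E(4B)+\varepsilon t^{-2}$, and let $F$ be as in (5.4). Then*
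$$\int_B\big(|\nabla\rho|^2+G\big)\le C_L\,\varepsilon\Gamma,\qquad\int_{B'}F\le C_L\sqrt{E(B')\,\Gamma}\quad\text{for every disc }B'\subset B .$$

*Proof.* By (5.2), (T2) and $|J|\le C$, we have $\int_{4B}|\nabla\theta|^4\le C_Lt^{-2}$.

Let $\chi$ be a cutoff between $2B$ and $4B$. Multiply the equation for $\rho$ by $\chi^2(\rho-\rho_\varepsilon)$ and integrate. Young's inequality and the properties of $G$ give
$$\int_{2B}\big(|\nabla\rho|^2+G\big)\le C\int_{4B}\big(\varepsilon^2|\nabla\theta|^4+V+\varepsilon^2t^{-2}G\big)\le C_L\,\varepsilon\Gamma .$$

By (5.2) and (2.1), $|\Delta\theta|\le C\varepsilon^{-1}(\sqrt V+|\nabla\rho|)$. Therefore
$$\int_B|\nabla^2\theta|^2\le C\int_{2B}\big(|\Delta\theta|^2+t^{-2}|\nabla\theta|^2\big)\le C_L\Gamma/\varepsilon .$$
The bound on $F$ now follows from (5.4) and the Cauchy–Schwarz inequality. ∎

## 6. Proof of the theorem, except for $\zeta_\star(A)=0$

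Let $K\subset\Omega\setminus A$ be compact. By (H2), $\rho\to1$ uniformly near $K$, and $\nabla q$ is bounded in $L^4$ there. So Lemma 5 applies to all discs $B_t(x)$ with $x\in K$, for a fixed radius $t=t_K$.

It follows that, locally in $\Omega\setminus A$, the force bound (5.4) is bounded in $L^1$ and $G\to0$ in $L^1$. Also $\int_Kg\le C_K\sqrt\varepsilon$, by Cauchy–Schwarz.

Let $x\in K$ and $r\le t_K$. Lemma 5 gives
$$\int_{B_r(x)}F\le C_K\sqrt{E(B_r(x))}\le\frac{E(B_r(x))}r+C_Kr .$$
Since $g\le C|\nabla q|$ here, Hölder's inequality gives $\int_{B_r(x)}g/|y-x|\le C_K\sqrt r$. Proposition 4 therefore becomes
$$\frac{E(B_s(x))}s\le C\,\frac{E(B_r(x))}r+C_K\sqrt r\qquad(x\in K,\ \varepsilon\le s\le r\le t_K).\tag{6.1}$$
Taking $s=\varepsilon$ and using (2.2), we obtain the clearing-out estimate
$$V(x)^3\le C\,\frac{E(B_r(x))}r+C_K\sqrt r .\tag{6.2}$$

### Step 1. Uniform convergence

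Let $K$ be a closed disc in $\Omega\setminus(A\cup\operatorname{spt}\nu_\star)$. In (6.2), let $\varepsilon\to0$ and then $r\to0$. This shows that $V\to0$ uniformly on $K$.

On $K$ we also have $q\to\mathrm e^{i\theta_\star}$ uniformly, with $\theta_\star$ smooth. Since $K$ is connected, there are signs $\sigma_\varepsilon$ such that $m-\sigma_\varepsilon\sqrt{1+b}\,\mathrm e^{i\theta_\star/2}\to0$ uniformly on $K$. The signs are eventually constant, because $m$ converges in $L^1$. This proves (d).

### Step 2. Density bounds

In $\Omega\setminus A$ we have $e\rightharpoonup\nu_\star$, since $G\to0$. Lemma 1 then gives $\zeta_\star\le\nu_\star\le C\zeta_\star$ there.

Let $x\in S$. Along a subsequence there are points $x_\varepsilon\in\mathcal B$ tending to $x$; otherwise Lemma 1 would give $\nu_\star=0$ near $x$. Apply (6.2) at $x_\varepsilon$, apply (6.1) at $x$ with outer radius $t_K$, and let $\varepsilon\to0$. For all small $r$ we obtain
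$$cr\le\zeta_\star(B_r(x))\le C_Kr,\tag{6.3}$$
where $K$ is any compact neighbourhood of $x$ in $\Omega\setminus A$. The constant $c$ does not depend on $K$.

Thus $\zeta_\star$ has no atoms in $\Omega\setminus A$. By (T3),
$$\mathcal H^1\llcorner S\le C\zeta_\star,\qquad\text{and so}\qquad\mathcal H^1(S)<\infty .\tag{6.4}$$

### Step 3. The limit stress

Pass to a subsequence along which $T\rightharpoonup T_\star$ in $\Omega\setminus A$. Then $\operatorname{tr}T_\star=2\zeta_\star$ and $\operatorname{spt}T_\star=S$.

Apply Lemma 3 on a fixed small disc, with $\delta$ a constant multiple of $\varepsilon^{1/4}$. The error terms tend to zero, so $T_\star$ is positive semidefinite.

Let $\Sigma_{kl}=(\frac12|\nabla q|^2+G)\delta_{kl}-\partial_kq\cdot\partial_lq$. Then $T+\Sigma$ is the stress tensor of $\mathcal F_\varepsilon$, so
$$\operatorname{div}(T+\Sigma)=0\qquad\text{in }\Omega .\tag{6.5}$$
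In $L^1_{\rm loc}(\Omega\setminus A)$, the tensor $\Sigma$ converges to the stress tensor $\Sigma_\star$ of the smooth harmonic map $Q_\star$, which is divergence-free. Hence $\operatorname{div}T_\star=0$ in $\Omega\setminus A$.

### Step 4. Segments

Call $x\in S$ *regular* if, in some disc centred at $x$,
$$T_\star=2v\,\tau\otimes\tau\;\mathcal H^1\llcorner(x+\mathbb R\tau)$$
for a constant $v>0$ and a unit vector $\tau$. We claim that $\zeta_\star$-almost every point of $S$ is regular.

Fix an open disc $B\Subset\Omega\setminus A$. Since $T_\star$ is symmetric and divergence-free, two applications of the Poincaré lemma give a distribution $\Phi$ on $B$ with $\nabla^2\Phi=\operatorname{cof}T_\star$. By Step 3, $\Phi$ is a convex function and $\Delta\Phi=2\zeta_\star$.

The function $\Phi$ is affine on each component of $B\setminus S$. Let $\ell_1,\ell_2,\dots$ be the distinct affine functions that occur. By convexity $\Phi\ge\ell_i$. So each cell $\mathcal C_i=\{\Phi=\ell_i\}$ is convex and relatively closed, with nonempty interior. For $i\ne j$, a nonempty edge $\mathcal C_i\cap\mathcal C_j$ is a point or a segment in the line $\{\ell_i=\ell_j\}$.

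*Interior points of edges are regular.* Let $x$ be the midpoint of a nondegenerate segment $I\subset\mathcal C_i\cap\mathcal C_j$. By convexity, $\mathcal C_i$ contains a triangle with base $I$ on the side $\{\ell_i>\ell_j\}$. Likewise $\mathcal C_j$ contains one on the other side. Hence $\Phi=\max\{\ell_i,\ell_j\}$ near $x$. So $x$ is regular, with $2v=|\nabla\ell_i-\nabla\ell_j|$.

*The edges carry $\zeta_\star$.* By (6.4) and (T3), almost every horizontal chord of $B$ meets $S$ in finitely many points. On such a chord $\Phi$ is piecewise affine, and each of its corners lies in two different cells. By Fubini's theorem, the measure $\partial_{11}\Phi$ is concentrated on the union of the edges. The same holds for $\partial_{22}\Phi$, and hence for $\zeta_\star$.

The edges have only countably many endpoints, and $\zeta_\star$ has no atoms in $B$. This proves the claim.

By (6.4), the non-regular points of $S$ also form an $\mathcal H^1$-null set. The regular set is relatively open, and its components are countably many open segments, on each of which $v$ is constant. This proves (a). It also gives
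$$\zeta_\star=v\,\mathcal H^1\llcorner S,\qquad T_\star=2\,\tau\otimes\tau\;\zeta_\star\qquad\text{in }\Omega\setminus A .\tag{6.6}$$
Extend $v$ to all of $S$ by $v(x)=\liminf_{r\to0}\zeta_\star(B_r(x))/2r$. The bounds on $v$ follow from (6.3). This proves (b) in $\Omega\setminus A$.

### Step 5. The balance law

First let $X\in C^1_c(\Omega;\mathbb R^2)$ be constant near each $a_j$. Then $\nabla X$ has compact support in $\Omega\setminus A$. Using (6.6), (6.5), the divergence theorem and (1.1), in that order,
$$\begin{aligned}2\,\delta\mathbb V_\star(X)&=\int\nabla X:dT_\star=-\int\Sigma_\star:\nabla X\\&=\sum_jX(a_j)\cdot\int_{\partial B_r(a_j)}\Sigma_\star\mathbf n=-\sum_jX(a_j)\cdot\nabla_{a_j}\mathbb W_\star .\end{aligned}$$

For general $X$, apply this to
$$X_r=X-\sum_j\chi\big((\cdot-a_j)/r\big)\,\big(X-X(a_j)\big),$$
with $\chi$ as in Section 4. The gradients $\nabla X_r$ are uniformly bounded, and they converge pointwise to $\nabla X$ on $S$ as $r\to0$. Since $\mathbb V_\star$ has finite mass, dominated convergence proves (c).

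## 7. The vortices carry no potential energy

Fix $a\in A$ and a disc $U=B_R(a)$ with $\overline{3U}\subset\Omega$ and $\overline{3U}\cap A=\{a\}$. We show that $\zeta_\star(B_s(a))\lesssim s$. In this section, implicit constants may depend on $U$ and on the sequence, but not on $\varepsilon$.

**The cores.** Let $Z$ consist of $a$ and a maximal $\varepsilon$-separated subset of $\{|\rho-1|>\delta_0\}\cap3U$. By (2.1), $\int_{B_{\varepsilon/2}(z)}G\ge c$ at each point $z$ of this subset. Hence $\#Z\le C$. By (H2), the points of $Z$ tend to $a$.

Put $d=\operatorname{dist}(\cdot,Z)$ and
$$D=1+\sup\big\{E(B_s(z)\cap\Omega)/s:\ z\in Z,\ s\ge\varepsilon\big\}<\infty .$$
It suffices to prove $D\lesssim1$. We use the force bound (5.3) with
$$\alpha=\min\{1,(d/\varepsilon-1)^+\}\,\nabla\theta .$$
This is well defined in $3U$, because $|\rho-1|\le\delta_0$ where $d\ge\varepsilon$.

**The phase.** The function $\operatorname{curl}\alpha$ is supported in $\{d\le2\varepsilon\}$ and bounded by $C\varepsilon^{-2}$. Its Biot–Savart field $\alpha_1$ is divergence-free, has the same curl as $\alpha$, and satisfies $|\alpha_1|\lesssim1/d$.

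By (5.1), $\operatorname{div}\alpha=\operatorname{div}\gamma$, where $\gamma=\alpha-iq\cdot\nabla q-J$. Where $d\le2\varepsilon$ we have $|\gamma|\lesssim1/\varepsilon$. Elsewhere,
$$|\gamma|=|(1-\rho^2)\nabla\theta-J|\lesssim\sqrt G+1 .$$
So $\gamma$ is bounded in $L^2(3U)$. The solution $\varphi\in H^1_0(3U)$ of $\Delta\varphi=\operatorname{div}\gamma$ is therefore bounded in $H^1$.

The field $\alpha-\alpha_1-\nabla\varphi$ is harmonic. It is bounded in $L^1(3U)$ by (H2), and hence in $L^\infty(2U)$. Thus
$$|\alpha_1|\lesssim1/d,\qquad\|\alpha-\alpha_1\|_{L^2(2U)}\lesssim1 .\tag{7.1}$$

**Summing the errors.** Cover $U\cap\{d\ge4\varepsilon\}$ by discs $B=B_t(y)$ centred in this set, with $t=d(y)/16$. Since $\#Z\le C$, a bounded number of discs suffices for each dyadic range of $t$. The discs $4B$ then have bounded overlap.

Each $8B$ lies in $2U\cap\{d\ge8t\}$, and $8t\ge2\varepsilon$. So $\alpha=\nabla\theta$ on $8B$, and (7.1) gives $\int_{8B}|\nabla\theta|^2\lesssim1$. Lemma 5 applies, and its first estimate gives $\int_B|\nabla q|^2\lesssim1$. Hence $\int_Bg\lesssim\sqrt{\varepsilon E(B)}$.

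Also $B\subset B_{17t}(z)$ for some $z\in Z$, so $E(B)\le17Dt$. With the second estimate of Lemma 5, we get
$$\int_B\Big(F+\frac gd\Big)\lesssim E(4B)+\frac{\sqrt{\varepsilon E(B)}}t\lesssim E(4B)+\sqrt D\,\sqrt{\varepsilon/t} .$$
Since $t\ge\varepsilon/4$, the sum over all the discs is $\lesssim\sqrt D$.

The remaining set $\{d<4\varepsilon\}$ has area $\lesssim\varepsilon^2$. On it, $F+g/\varepsilon\lesssim\varepsilon^{-2}$ by (2.1). Therefore
$$\int_U\Big(F+\frac g{d+\varepsilon}\Big)\lesssim\sqrt D .$$

**Conclusion.** Apply Proposition 4 in $B_{R/2}(z)\subset U$ for each $z\in Z$, noting that $|y-z|\ge d(y)$. It gives $E(B_s(z))/s\lesssim\sqrt D$ for $\varepsilon\le s\le R/2$. For larger $s$ the same bound follows from (H1). Hence $D\lesssim\sqrt D$, that is, $D\lesssim1$.

Since $a\in Z$, letting $\varepsilon\to0$ gives $\zeta_\star(B_s(a))\lesssim s$. So $\zeta_\star(A)=0$. Together with (6.6), this proves (b) in all of $\Omega$ and completes the proof of the theorem. ∎
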